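\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cl}{\overline}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{\mathord{{}^\smallfrown}}
\newcommand{\define}[1]{\textit{#1}}

\begin{document}

\title{\textbf{Dense $G_\delta$ subspaces of subcompact spaces}}
\author{Claude}
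\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  We construct, in ZFC, a zero-dimensional subcompact space with a
  dense $G_\delta$ subspace that is not subcompact.  This settles the
  dense case of a problem that goes back to de Groot's work of 1963.
  The subspace is obtained by deleting countably many closed discrete
  sets, and it is not even pseudocomplete.  It is nevertheless an MF
  space that is complete for a semi-topogenous order, and its product
  with the Cantor set is subcompact.
\end{abstract}

\section{Introduction}\label{s1}

\noindent
Mummert and Stephan~\cite{MS} proved that a second-countable $T_1$
space has the strong Choquet property exactly when it is an MF space,
that is, homeomorphic to the space of maximal filters on a poset.
Without second countability the various notions of completeness come
apart.  A central one is de Groot's subcompactness~\cite{dG}, and it is
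an old problem whether this property passes to dense $G_\delta$
subspaces, as complete metrizability and the Baire property do.  This
paper shows that it does not.

The paper is arranged as follows.  In Section~\ref{s2}, we state the
main theorem and compare it with earlier work.  In Section~\ref{s3}, we
define a space $X$ by a recursion that adjoins every new coordinate
compatible with three regularity conditions.  Section~\ref{s4} contains
an amalgamation lemma, which supplies the coordinates that we need.  In
Section~\ref{s5}, we use this lemma to show that $X$ is not
pseudocomplete, and hence not subcompact.  In Section~\ref{s6}, we embed
$X$ as a dense $G_\delta$ set in a subcompact space.  In
Section~\ref{s7}, we show that $X$ satisfies the sufficient condition of
Mummert and Stephan for being an MF space, and that its products with
the Cantor set and with the real line are subcompact.

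\section{Subcompactness and $G_\delta$ subspaces}\label{s2}

\noindent
In this section, we recall the completeness properties involved and
state our result.  From now on all spaces are regular and $T_1$, and the
members of a basis are nonempty.

A \define{regular filter base} is a nonempty family $\cF$ of nonempty
open sets such that for all $U,V\in\cF$ there is a $W\in\cF$ with
$\cl W\subseteq U\cap V$.  A basis is \define{subcompact} if every
regular filter base contained in it has nonempty intersection, and a
space is \define{subcompact} if it has such a basis.  A
\define{$\pi$-base} is a family of nonempty open sets with a member
inside each nonempty open set.  Following Oxtoby~\cite{Ox}, a space is
\define{pseudocomplete} if it has $\pi$-bases $\cD_0,\cD_1,\ldots$ such
that $\bigcap_n U_n\neq\varnothing$ whenever $U_n\in\cD_n$ and
$\cl{U_{n+1}}\subseteq U_n$ for all $n$.  Every subcompact space is
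pseudocomplete.

The question whether $G_\delta$ subspaces, and in particular dense
$G_\delta$ subspaces, inherit subcompactness is discussed in the survey
of Bennett and Lutzer~\cite{BL09}; see~\cite{AL} for the classical
background.  Positive answers were obtained for dense $G_\delta$ subsets
of Cantor cubes by Fleissner, Tkachuk and Yengulalp~\cite{FTY}, and for
$G_\delta$ subsets of dyadic compacta and \v Cech-complete spaces with a
dense $\sigma$-compact subspace by van Mill and Tkachuk~\cite{vMT}.

The closest earlier work is that of Fleissner and Yengulalp.
In~\cite{FY15} they modified a space of Debs~\cite{Debs} to obtain a
domain representable space on which player~II, who aims for a nonempty
intersection, has no stationary winning strategy in the Banach--Mazur
game.  Such a space is not subcompact.  In~\cite{FYdir} they showed that
the regular domain representable spaces (there called directed complete)
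are exactly the $G_\delta$ subspaces of subcompact spaces.  Together
these results give a negative answer when the subspace is not required
to be dense.

That method cannot reach the dense case.  On a dense $G_\delta$ subspace
of a subcompact space, player~II can win the Banach--Mazur game knowing
only the last move and the number of the stage, and a theorem of Galvin
and Telg\'arsky~\cite{GT} then provides a stationary winning strategy.
To our knowledge the dense case has remained open.

\begin{theorem}\label{main}
  There is a zero-dimensional subcompact space $Y$ with a dense
  $G_\delta$ subspace $X$ that is not subcompact.  Moreover,
  $Y\setminus X$ is a countable union of closed discrete subsets of $Y$,
  and every pseudocomplete subspace of $X$ is nowhere dense in $X$.
\end{theorem}

\begin{corollary}
  No topological property that follows from subcompactness and implies
  pseudocompleteness is inherited by dense $G_\delta$ subspaces.
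\end{corollary}

\noindent
The proof occupies Sections~\ref{s3} through~\ref{s6}, and we first
describe its plan.  The space $X$ carries many partially defined
continuous functions into $\omega$, and a decreasing sequence of open
sets has empty intersection if it drives one of them to infinity.  A
subcompact basis must prevent this for each function.  Thus each
function has an open set on which it is unbounded in a strong sense, but
inside which no member of the basis is unbounded in that sense.  We
amalgamate countably many of these sets into one open set, each of whose
nonempty open subsets lies inside one of them and is unbounded for the
corresponding function.  This rules out every basis.  The points of
$Y\setminus X$ are placed where the functions become infinite, so that
closures in $Y$ detect the unboundedness that closures in $X$ miss.

The proof uses no results from the literature other than the pressing
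down lemma and the existence of $2^{\aleph_0}$ almost disjoint subsets
of $\omega$.

\section{Construction of the space}\label{s3}

\noindent
In this section, we define $X$ and record its three basic properties.

Let $\NN=\omega^\omega$, and for $s\in\omega^{<\omega}$ let $[s]$ be the
set of elements of $\NN$ extending $s$.  Let $\NN^*$ be $\NN$ with an
additional isolated point $*$.  For a set $M$, put
\[
\Pi_M=\NN\times(\NN^*)^M .
\]
We write $p(x)$ for the first coordinate of $x\in\Pi_M$ and $x_\gamma$
for its coordinate at $\gamma\in M$.  We say that $\gamma$ is
\define{on} at $x$ if $x_\gamma\neq *$, and \define{off} otherwise.  If
$L\subseteq M$, the restriction $x\res L\in\Pi_L$ always retains $p(x)$.

A \define{box on $M$} is a set defined by finitely many requirements of
the forms
\[
p(x)\in[s],\qquad x_\gamma\in[s],\qquad x_\gamma=*\qquad(\gamma\in M).
\]
The requirements may be contradictory.  Boxes are clopen, a finite
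intersection of boxes is a box, and every open set is a union of boxes.
A box on $L$ is also regarded as a box on each larger set.  A box
\define{in} a subspace is the trace of a box on that subspace.

We will construct a set $I$ of \define{generators}.  Each generator
$\alpha$ comes with a countable set $a(\alpha)$ of previously
constructed generators and a \define{rule over $a(\alpha)$}, by which we
mean a family $\langle B^\alpha_s\mid s\in\omega^{<\omega}\rangle$ of
boxes on $a(\alpha)$.  We write $\gamma<\alpha$ for
$\gamma\in a(\alpha)$.  A set $M$ of generators is \define{initial} if
$a(\alpha)\subseteq M$ for all $\alpha\in M$.  Each $a(\alpha)$ will be
initial, so $<$ is a strict partial order, and every countable set of
generators lies in a countable initial set.  A generator $\beta$ is
\define{free over $a(\beta)$} if every $B^\beta_s$ is the whole space.

For initial $M$, let $X_M$ be the subspace of all $x\in\Pi_M$ satisfying
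the following two conditions.
\begin{enumerate}
\item[(X1)] The generators that are on at $x$ are linearly ordered by $<$.
\item[(X2)] If $x_\alpha\in[s]$ then $x\in B^\alpha_s$.
\end{enumerate}
If $L\subseteq M$ are initial, restriction maps $X_M$ onto $X_L$.  It
has the continuous right inverse $\iota\colon X_L\to X_M$ that turns off
all generators in $M\setminus L$.  If $M$ is countable then $X_M$ is
second countable.  In any of these spaces, $W_\gamma$ denotes the set of
points at which $\gamma$ is on, and for nonempty $A$ we put
\[
\Gamma(A)=\{\gamma\mid A\subseteq W_\gamma\}.
\]
Note that $\Gamma(A)$ grows as $A$ shrinks.

\begin{definition}
  Let $M$ be initial, let $\beta\in M$ be free, and let $L=a(\beta)$.  A
  \define{flat section over $\beta$} in $X_M$ is a pair $(e,\sigma)$,
  where $e$ is a nonempty box in $X_L$ and
  $\sigma\in(\NN^*)^{M\setminus L}$ has $\beta$ on, such that the
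  following hold.
  \begin{enumerate}
  \item[(F1)] $e\times\{\sigma\}\subseteq X_M$.
  \item[(F2)] For each open $O\subseteq X_M$ meeting $e\times\{\sigma\}$
    and each $k\in\omega$, there is a box $N\ni\sigma$, with
    requirements only on coordinates in $M\setminus L$, such that
    $y_\gamma\res k=\sigma_\gamma\res k$ whenever
    $y\in X_M\cap(e\times N)$, $\gamma\in\Gamma(O)\setminus L$, and
    $\gamma$ is on at $y$.
  \end{enumerate}
\end{definition}

\noindent
The point of (F2) is that one box $N$ works over all of $e$, however
small $O$ is.  A section remains flat when $e$ is replaced by a smaller
nonempty box.

\begin{definition}
  An initial set $M$ is \define{good} if it satisfies the following
  conditions.
  \begin{enumerate}
  \item[(A1)] If $O\subseteq X_M$ is open, $x\in O$ and $k\in\omega$,
    then $x$ has a neighborhood in $O$ on which $y\mapsto y_\gamma\res k$
    is constant for all $\gamma\in\Gamma(O)$ simultaneously.
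  \item[(A2)] The map $p\colon X_M\to\NN$ is open, and for each free
    $\beta\in M$ the restriction map $X_M\cap W_\beta\to X_{a(\beta)}$
    is open.
  \item[(A3)] For each free $\beta\in M$, every nonempty open subset of
    $X_M\cap W_\beta$ contains $e\times\{\sigma\}$ for some flat section
    $(e,\sigma)$ over $\beta$.
  \end{enumerate}
\end{definition}

\noindent
The empty set is good.  Suppose that a box $B$ meets $X_M$.  By (X1),
the generators that $B$ requires to be on form a finite chain.  Let
$L(B)=a(\alpha)\cup\{\alpha\}$, where $\alpha$ is the largest of them,
and let $L(B)=\varnothing$ if there are none.  Outside $L(B)$, the box
only requires certain generators to be off.  Let $B^\circ$ be the box on
$L(B)$ obtained by dropping those requirements.  Then restriction maps
$B\cap X_M$ onto $B^\circ\cap X_{L(B)}$, and $\iota$ maps the latter set
into the former.

\begin{lemma}\label{lem:good}
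  \begin{enumerate}
  \item If $L\subseteq M$ are initial, a flat section in $X_L$ remains
    flat in $X_M$ when it is extended by $*$.
  \item If $M$ is initial and $a(\alpha)\cup\{\alpha\}$ is good for
    every $\alpha\in M$, then $M$ is good.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $O\subseteq X_M$ is open and $\iota^{-1}(O)\subseteq X_L$ is
  nonempty, then $\Gamma(O)\subseteq\Gamma(\iota^{-1}(O))\subseteq L$.
  So a box that witnesses (F2) for $\iota^{-1}(O)$ also witnesses it for
  $O$.  This proves (1).

  For (2), it is enough to check each condition for a nonempty box $B$
  in $X_M$, which we may take to require $\beta$ to be on when $\beta$ is
  involved.  The set $L(B)$ is good.  Condition (A1) follows because
  $\Gamma(B)\subseteq\Gamma(B^\circ\cap X_{L(B)})$.  Condition (A2)
  follows because $B$ and $B^\circ\cap X_{L(B)}$ have the same images in
  $\NN$ and in $X_{a(\beta)}$.  For (A3), take a flat section inside
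  $B^\circ\cap X_{L(B)}$ and apply (1).
\end{proof}

\noindent
A rule over a countable initial set $M$ is \define{admissible} if
$M\cup\{\alpha\}$ is good when $\alpha$ is a new generator with
$a(\alpha)=M$ and this rule.  Let $I_0=\varnothing$.  For
$\eta<\omega_1$, form $I_{\eta+1}$ by adding to $I_\eta$ a new generator
for each countable initial $M\subseteq I_\eta$ and each admissible rule
over $M$.  Take unions at limit stages, and put
\[
I=\bigcup_{\eta<\omega_1}I_\eta,\qquad X=X_I.
\]
Then $|I|\leq2^{\aleph_0}$, and $X$ is a nonempty zero-dimensional
Hausdorff space.  By Lemma~\ref{lem:good}, every initial subset of $I$
is good, including $I$ itself.  Each admissible rule over a countable
initial subset of $I$ is the rule of uncountably many generators.

For any rule $\langle B_s\rangle$ over $M$, the space
$X_{M\cup\{\alpha\}}$ is the disjoint union of two clopen sets.  One is
the copy $\iota(X_M)$ of $X_M$, and the other is
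\begin{equation}\label{eq:Z}
  Z=\{(z,u)\in X_M\times\NN\mid z\in B_{u\res n}\text{ for all }n\}.
\end{equation}
Since $M$ is good, Lemma~\ref{lem:good}(1) shows that the rule is
admissible as soon as (A1)--(A3) hold for open subsets of $Z$.

\begin{lemma}\label{lem:free}
  There are uncountably many free generators over each countable initial
  set $M\subseteq I$.
\end{lemma}

\begin{proof}
  For the trivial rule we have $Z=X_M\times\NN$.  Conditions (A1) and
  (A2) are immediate, because
  $\Gamma(O\times[s])=\Gamma(O)\cup\{\alpha\}$.  For the same reason, a
  flat section in $X_M$ remains flat when any value $u\in\NN$ is added
  at $\alpha$; in (F2) we add the requirement $y_\alpha\in[u\res k]$.
  Finally, $(e,u)$ is a flat section over $\alpha$ for every nonempty
  box $e$ in $X_M$ and every $u\in\NN$.  This gives (A3).
\end{proof}

\section{An amalgamation lemma}\label{s4}

\noindent
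In this section, we construct the only nontrivial rules that the proof
needs.  Fix countable initial sets $M_0\subseteq M_1\subseteq\cdots$
with union $M$, and a box $e$ on $M_0$ that meets $X_{M_0}$.  Suppose
that for each $n$ we are given the following objects.
\begin{itemize}
\item A generator $\beta_n$ free over $M_n$, and an initial set $L_n$
  with $M_n\cup\{\beta_n\}\subseteq L_n\subseteq M_{n+1}$.
\item A generator $\delta_n\in M_{n+1}\setminus L_n$ free over $M_n$.
\item A flat section $(e\cap X_{M_n},\sigma_n)$ over $\beta_n$ in
  $X_{M_{n+1}}$, such that all generators outside $L_n$ are off in
  $\sigma_n$.
\item A box $N_n\ni\sigma_n$ with requirements only on
  $M_{n+1}\setminus M_n$, and boxes $Q_{n,m}$ on $M_{n+1}$ for
  $m\in\omega$, all of which require $\beta_n$ to be on.
\end{itemize}
Put $V_n=(e\cap N_n)\cup\bigcup_m Q_{n,m}$.  Note that $\delta_n$ is
incomparable with every generator in $L_n\setminus M_n$.

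\begin{lemma}\label{lem:amalgam}
  There is an admissible rule over $M$ whose space $Z$, as defined
  in~\eqref{eq:Z}, is a nonempty subset of $e\times\NN$ with the
  following property.  For each nonempty open $O\subseteq Z$ there are
  $n\in\omega$ and a nonempty open set $d\subseteq e\cap X_{M_n}$ such
  that:
  \begin{enumerate}
  \item $z\in V_n$ for all $(z,u)\in\cl O$.
  \item If $d'\subseteq d$ is open and some point of
    $Q_{n,m}\cap X_{M_{n+1}}$ restricts into $d'$, then there is a
    $(z,u)\in O$ with $z\in Q_{n,m}$ and $z\res M_n\in d'$.
  \end{enumerate}
\end{lemma}

\noindent
The rest of the section proves this lemma.  We begin with some
bookkeeping.  A \define{cell} of length $l$ is a pair $(B,t)$, where
$t\in\omega^l$ and $B$ is a box on $M_l$.  We identify it with the set
of pairs $(z,u)$ such that $z\in B$ and $t\subseteq u$, both in
$X_M\times\NN$ and in $X_{M_n}\times\omega^n$ for $n\geq l$.  There are
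countably many cells, and each open subset of $X_M\times\NN$ is a union
of cells.  List them, with repetitions, as $c_0,c_1,\ldots$ so that
$c_j$ has length at most $j$.  Also list all pairs $(i,R)$, where
$i\in\omega$ and $R$ is a finite sequence of cells, as $(i_n,R_n)$ for
$n\geq1$.  Allowing repetitions, we arrange that $i_n<n$ and that the
cells in $R_n$ have length at most $n$.  Let $R_0$ be empty.

We define boxes $B_s$ on $M_{|s|}$ by recursion on $|s|$, starting with
$B_\varnothing=e$.  Suppose that they are defined for $|s|\leq n$, and
put
\[
Z_n=\{(z,s)\in X_{M_n}\times\omega^n\mid z\in B_s\}.
\]
The construction will ensure that
\begin{equation}\label{eq:tame}
  (z,s)\in Z_n\text{ and }v\text{ even}\quad\Longrightarrow\quad
  ((z,\sigma_n),s\cat v)\in Z_{n+1}.
\end{equation}
For each $j<n$ such that $c_j$ meets $Z_n$, let
\[
D_{n,j}=\{z\mid (z,s)\in c_j\cap Z_n\text{ for some $s$ with }s(j)=2n\}.
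\]
This is an open subset of $e\cap X_{M_n}$.  It is nonempty, because
$c_j$ meets $Z_j$ and \eqref{eq:tame} holds at the earlier stages.

Using (F2), choose boxes
\[
N_n=P_{n,0}\supseteq P_{n,1}\supseteq\cdots\supseteq P_{n,n}\ni\sigma_n,
\]
with requirements only on $M_{n+1}\setminus M_n$, one after another so
that the following holds for all $j<k\leq n$ such that $c_j$ meets $Z_n$.
\begin{enumerate}
\item[$(\dagger)$] If $\gamma\notin M_n$ is on throughout
  $X_{M_{n+1}}\cap(D_{n,j}\times P_{n,j})$, then
  $y_\gamma\res k=(\sigma_n)_\gamma\res k$ for every
  $y\in X_{M_{n+1}}\cap e\cap P_{n,k}$ at which $\gamma$ is on.
\end{enumerate}
Call stage $n$ \define{ready} if $n\geq1$ and, for every $j<i_n$ such
that $c_j$ meets $Z_n$, some cell in $R_n$ meets $c_j\cap Z_n$.  For
$s\in\omega^n$ and $v\in\omega$ we define $B_{s\cat v}$ by cases.
\begin{enumerate}
\item[(a)] If $v$ is even, let $B_{s\cat v}=B_s\cap P_{n,k}$, where
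  $k\leq n$ is greatest such that $s(i)<n$ for all $i<k$.
\item[(b)] If $v=4m+1$ and $R_n$ has an $m$th term $(B,t)$ with
  $t\subseteq s$, let $B_{s\cat v}=B_s\cap B\cap W_{\delta_n}$.
\item[(c)] If $v=4m+3$, stage $n$ is ready, $s(i_n)=2n$, and
  $c_{i_n}=(B,t)$ with $t\subseteq s$, let
  $B_{s\cat v}=B_s\cap B\cap Q_{n,m}$.
\end{enumerate}
In all other cases $B_{s\cat v}$ is empty.  Clause (a) and (F1)
give~\eqref{eq:tame}.  This completes the definition of the rule.

By~\eqref{eq:tame}, the restriction map $Z_{n+1}\to Z_n$ is onto.  It is
open by (A2), since each nonempty $B_{s\cat v}$ requires $\beta_n$ or
$\delta_n$ to be on.  The space $Z$ is the inverse limit of the spaces
$Z_n$.  Hence each map $Z\to Z_n$ is open and onto, and each map
$Z\to X_{M_n}$ is open.  In particular $Z\neq\varnothing$.  We write
$[c]=c\cap Z$ for a cell $c$; these sets, when nonempty, form a basis
for $Z$.

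\begin{lemma}\label{lem:key}
  Suppose that $[c_j]\neq\varnothing$, that $j<k\leq n$, and that
  $(z,u)\in Z$ satisfies $u(i)<n$ for all $i<k$.  If
  $\gamma\in\Gamma([c_j])\cap(M_{n+1}\setminus M_n)$ is on at $z$, then
  $z_\gamma\res k=(\sigma_n)_\gamma\res k$.
\end{lemma}

\begin{proof}
  Let $y\in X_{M_{n+1}}\cap(D_{n,j}\times P_{n,j})$, and let $s$ witness
  that $y\res M_n\in D_{n,j}$.  Since $s(j)\geq n$, clause (a) gives
  $B_{s\cat0}\supseteq B_s\cap P_{n,j}$.  Thus $(y,s\cat0)\in Z_{n+1}$
  extends to a point of $[c_j]$, and $\gamma$ is on at $y$.  So
  $(\dagger)$ applies to $\gamma$.  Taking $y$ to extend $\sigma_n$, we
  also see that $\gamma\in L_n\setminus M_n$.  By (X1), $\gamma$ is off
  wherever $\delta_n$ is on.

  If $u(n)$ falls under (a), then $z\in e\cap P_{n,k}$ and the
  conclusion follows from $(\dagger)$.  It cannot fall under (b), since
  $\gamma$ is on at $z$.

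  Suppose that it falls under (c).  Then $u(i_n)=2n$, so $i_n\geq k>j$.
  As stage $n$ is ready, there is a point $(z',s')\in c_j\cap Z_n$ in
  some term of $R_n$, say the $m$th.  Extend $z'$ to $M_{n+1}$ by turning
  $\delta_n$ on and the other new generators off, and extend $s'$ by
  $4m+1$.  By (b), the result lies in $Z_{n+1}$.  It extends to a point
  of $[c_j]$ at which $\gamma$ is off, a contradiction.
\end{proof}

\begin{lemma}\label{lem:adm}
  The rule $\langle B_s\rangle$ is admissible.
\end{lemma}

\begin{proof}
  Let $\alpha$ be the new generator.  Condition (A2) holds for open
  subsets of $Z$ because each map $Z\to X_{M_n}$ is open and each $M_n$
  is good.  (The generator $\alpha$ is not free, since
  $B_{\langle 1\rangle}$ is empty.)

  For (A1), let $(z,u)\in[c_j]\subseteq O$.  We may assume that $k>j$.
  Choose $l\geq k$ larger than $u(0),\ldots,u(k-1)$.  The image of
  $[c_j]$ in $X_{M_l}$ is open, so (A1) for $M_l$ provides a
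  neighborhood of $(z,u)$ that works for all
  $\gamma\in\Gamma(O)\cap M_l$.  Intersect it with $[c_j]$ and with the
  set where the coordinate $\alpha$ extends $u\res k$.  The result works
  for $\alpha$, and by Lemma~\ref{lem:key} it works for all
  $\gamma\in\Gamma(O)\cap(M\setminus M_l)$.

  For (A3), let $\beta\in M$ be free and let $V\subseteq Z\cap W_\beta$
  be open and nonempty.  Choose $l$ with $\beta\in M_l$ and a cell
  $(B,s)$ of length $l$ such that $B\subseteq B_s\cap W_\beta$ and
  $\varnothing\neq[(B,s)]\subseteq V$.  Since $M_l$ is good, there is a
  flat section $(e',\tau)$ over $\beta$ in $X_{M_l}$ with
  $e'\times\{\tau\}\subseteq B$.  Let $u$ be $s$ followed by zeros.  Let
  $\sigma$ be the union of $\tau$ and all $\sigma_n$ for $n\geq l$, with
  the value $u$ at $\alpha$.  By~\eqref{eq:tame},
  $e'\times\{\sigma\}\subseteq V$.

  It remains to verify (F2) for $(e',\sigma)$.  Given $O$ and $k$,
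  choose $j$ so that $[c_j]\subseteq O$ and $[c_j]$ meets
  $e'\times\{\sigma\}$.  We may assume that $k>j$.  Choose
  $l'\geq\max\{k,l\}$ larger than all values of $u$.  Let $O_n$ be the
  image of $[c_j]$ in $X_{M_n}$, which is open.  Then $O_l$ meets
  $e'\times\{\tau\}$, and $O_{n+1}$ meets
  $(e\cap X_{M_n})\times\{\sigma_n\}$ for $l\leq n<l'$.  Apply (F2) to
  each of these finitely many sets, and let $N$ be the intersection of
  the resulting boxes with the box requiring $y_\alpha\in[u\res k]$.

  Every $y\in X_{M\cup\{\alpha\}}\cap(e'\times N)$ lies in $Z$, and hence
  in $e$.  Let $\gamma\in\Gamma(O)\setminus a(\beta)$ be on at $y$.  If
  $\gamma\in M_{l'}\cup\{\alpha\}$, then
  $y_\gamma\res k=\sigma_\gamma\res k$ by the choice of $N$.  Otherwise
  the same equation follows from Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[{\upshape\bfseries Proof of Lemma~\ref{lem:amalgam}}]
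  Let $O\subseteq Z$ be open and nonempty.  Let $i$ be least such that
  $\varnothing\neq[c_i]\subseteq\cl O$.  For each $j<i$ with
  $[c_j]\neq\varnothing$, choose a cell $r_j$ with
  \[
  \varnothing\neq[r_j]\subseteq[c_j]\setminus\cl O .
  \]
  Let $R$ list these cells, and choose $n\geq 1$ with $(i_n,R_n)=(i,R)$.
  Then stage $n$ is ready.  Put $d=D_{n,i}$.

  If $(z,u)\in Z$ and $u(n)$ falls under (b), then $(z,u)$ lies in some
  $[r_j]$ and so is not in $\cl O$.  If $u(n)$ falls under (a) or (c),
  then $z\in V_n$.  This proves (1).

  For (2), let $y\in Q_{n,m}\cap X_{M_{n+1}}$ restrict into $d'$, and let
  $s$ witness that $y\res M_n\in D_{n,i}$.  By (c),
  $(y,s\cat(4m+3))\in Z_{n+1}$.  Therefore the open set
  \[
  \{(z,u)\in[c_i]\mid z\in Q_{n,m}\text{ and }z\res M_n\in d'\}
  \]
  is nonempty.  It is contained in $\cl O$, so it meets $O$.
\end{proof}

\section{Failure of pseudocompleteness}\label{s5}

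\noindent
We now show that $X$ has the negative property claimed in
Theorem~\ref{main}.

Let $\beta$ be free over $M$.  An open set $V\subseteq X\cap W_\beta$ is
\define{$\beta$-rich} if there is a nonempty open $d\subseteq X_M$ with
the following property: for each $k$ and each nonempty open
$d'\subseteq d$, some $x\in V$ has $x\res M\in d'$ and $x_\beta(0)>k$.
We call $d$ a \define{witness}.  If $V$ is $\beta$-rich, so is
$\{x\in V\mid x_\beta(0)>k\}$ for each $k$.

\begin{theorem}\label{thm:notpc}
  Let $O$ be a nonempty box in $X$ and let $\cU_0,\cU_1,\ldots$ be
  $\pi$-bases for $O$.  There are $U_r\in\cU_r$ such that
  $\cl{U_{r+1}}\subseteq U_r$ for all $r$ and
  $\bigcap_r U_r=\varnothing$.
\end{theorem}

\begin{proof}
  Suppose not.  Let $M$ be a countable initial set containing the
  generators mentioned in $O$, and let $\beta$ be free over $M$.  Call a
  $\beta$-rich set $T\subseteq O$ \define{$r$-terminal} if no
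  $\beta$-rich $U\in\cU_r$ satisfies $\cl U\subseteq T$.

  There is an $r$-terminal set for some $r$.  Otherwise, since
  $O\cap W_\beta$ is $\beta$-rich, we could choose $\beta$-rich sets
  $U_r\in\cU_r$ with $\cl{U_0}\subseteq O\cap W_\beta$ and
  \[
  \cl{U_{r+1}}\subseteq\{x\in U_r\mid x_\beta(0)>r\},
  \]
  and these would have empty intersection.

  We construct a continuous increasing chain
  $\langle M^\xi\mid\xi<\omega_1\rangle$ of countable initial sets,
  beginning with one that contains the generators mentioned in $O$.
  Given $M^\xi$, choose $\beta^\xi$ free over $M^\xi$, a number $r^\xi$,
  and an $r^\xi$-terminal $\beta^\xi$-rich set $T^\xi$ with witness
  $d^\xi$.  Since $X_{M^\xi}$ is second countable, there are boxes
  $Q^\xi_m$ for $m\in\omega$, each requiring $\beta^\xi$ to be on, such
  that $X\cap Q^\xi_m\subseteq T^\xi$ and:
  \begin{enumerate}
  \item[$(\ddagger)$] For each $k$ and each nonempty open
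    $d'\subseteq d^\xi$, there is an $m$ such that $x_{\beta^\xi}(0)>k$
    throughout $Q^\xi_m$ and some point of $X\cap Q^\xi_m$ restricts into
    $d'$.
  \end{enumerate}
  Let $L^\xi$ be a countable initial set containing $M^\xi$ and all
  generators mentioned in these boxes.  The points of
  $X_{L^\xi}\cap\bigcup_mQ^\xi_m$ that restrict into $d^\xi$ form a
  nonempty open subset of $W_{\beta^\xi}$.  By (A3), it contains
  $e^\xi\times\{\sigma^\xi\}$ for some flat section over $\beta^\xi$.
  After shrinking $e^\xi$, it contains $X_{L^\xi}\cap(e^\xi\times N^\xi)$
  for some box $N^\xi\ni\sigma^\xi$ that requires $\beta^\xi$ to be on.
  Thus
  \[
  e^\xi\subseteq d^\xi,\qquad e^\xi\subseteq O,\qquad
  X\cap(e^\xi\times N^\xi)\subseteq T^\xi .
  \]
  By Lemma~\ref{lem:free}, choose $\delta^\xi\notin L^\xi$ free over
  $M^\xi$, and put $M^{\xi+1}=L^\xi\cup\{\delta^\xi\}$.

  For limit $\xi$, the box $e^\xi$ mentions only generators in some
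  $M^\zeta$ with $\zeta<\xi$, and there are countably many boxes on each
  $M^\zeta$.  By the pressing down lemma, there are
  $\xi_0<\xi_1<\cdots$ for which $r^{\xi_n}$ has a constant value $r$ and
  the boxes $e^{\xi_n}$ are all defined by the same requirements.  Let $e$
  be the box that these requirements define.

  Write $M_n=M^{\xi_n}$, $\beta_n=\beta^{\xi_n}$, and so on, and extend
  $\sigma^{\xi_n}$ by $*$ to obtain $\sigma_n$.  By
  Lemma~\ref{lem:good}(1), these objects satisfy the hypotheses of
  Section~\ref{s4}, and $X\cap V_n\subseteq T^{\xi_n}$.  Let $\alpha$ be a
  generator with $a(\alpha)=\bigcup_nM_n$ whose rule is given by
  Lemma~\ref{lem:amalgam}, and let $\beta$ be free over
  $a(\alpha)\cup\{\alpha\}$.  Then $X\cap W_\alpha\cap W_\beta$ is a
  nonempty open subset of $O$, so it contains some $U\in\cU_r$.

  By (A2), the restrictions of the points of $U$ to
  $a(\alpha)\cup\{\alpha\}$ form a nonempty open subset of $Z$.  Apply
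  Lemma~\ref{lem:amalgam} to this set to obtain $n$ and $d$.  By
  clause~(1), $\cl U\subseteq X\cap V_n\subseteq T^{\xi_n}$.  Since
  $d\subseteq d^{\xi_n}$, clause~(2) and $(\ddagger)$ show that $U$ is
  $\beta_n$-rich with witness $d$.  This is impossible, because
  $T^{\xi_n}$ is $r$-terminal.
\end{proof}

\begin{corollary}\label{cor:nwd}
  Every pseudocomplete subspace of $X$ is nowhere dense.  In particular,
  $X$ is not subcompact.
\end{corollary}

\begin{proof}
  Suppose that $\langle\cD_r\rangle$ witnesses the pseudocompleteness of
  $S\subseteq X$, and that $\cl S$ contains a nonempty box $O$.  The open
  sets $U\subseteq O$ with $U\cap S\in\cD_r$ form a $\pi$-base $\cU_r$
  for $O$.  If $\langle U_r\rangle$ is given by Theorem~\ref{thm:notpc},
  then $\langle U_r\cap S\rangle$ contradicts the choice of
  $\langle\cD_r\rangle$.
\end{proof}

\section{A subcompact extension}\label{s6}

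\noindent
In this section, we construct $Y$ and finish the proof of
Theorem~\ref{main}.  We first use (A1) to obtain a completeness property
of $X$ itself.

Write $H_s=\{x\in X\mid p(x)\in[s]\}$.  Let $\cC$ be the set of boxes $C$
in $X$ such that $p(C)=[s]$ for some $s$, and put $\ell(C)=|s|$.  Since
$p$ is open, $\cC$ is a basis for $X$.  It has at most $2^{\aleph_0}$
members, and $C'\subseteq C$ implies $\ell(C')\geq\ell(C)$.

A set $A\subseteq X$ is \define{supported} by an initial set $M$ if it is
the preimage of a subset of $X_M$.  Let $A$ be nonempty, clopen, and
supported by a countable $M$.  Then $\Gamma(A)\subseteq M$.  Let
$\cP_k(A)$ be the partition of $A$ in which $x$ and $y$ lie in the same
class when $x_\gamma\res k=y_\gamma\res k$ for all $\gamma\in\Gamma(A)$.
By (A1), the classes are clopen.  They are supported by $M$, so there are
only countably many.  We can therefore iterate, putting
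\[
\cP^0_k(A)=\{A\},\qquad
\cP^{r+1}_k(A)=\bigcup\{\cP_k(A')\mid A'\in\cP^r_k(A)\}.
\]
Since $\Gamma$ grows as sets shrink, induction on $r$ shows that if
$A'\subseteq A$, $k'\geq k$ and $r'\geq r$, then each member of
$\cP^{r'}_{k'}(A')$ lies in a member of $\cP^r_k(A)$.

The \define{pieces} of $C\in\cC$ are the members of
$\cP^{\ell(C)}_{\ell(C)}(C)$.  They form a countable clopen partition of
$C$.  If $C'\subseteq C$ are in $\cC$, each piece of $C'$ lies in a piece
of $C$.

\begin{lemma}\label{lem:ctbl}
  For each $C'\in\cC$, the pieces of the sets $C\in\cC$ containing $C'$
  induce only countably many different partitions of $C'$.
\end{lemma}

\begin{proof}
  Write $C=X\cap B$ and $B=B^\circ\cap E$, where $B^\circ$ is as in
  Section~\ref{s3} and $E$ requires finitely many generators outside
  $L(B)$ to be off.  If a nonempty set $A$ is supported by $L(B)$, then
  $A\cap E\neq\varnothing$ and $\Gamma(A\cap E)=\Gamma(A)$.  By induction,
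  the members of $\cP^r_k(C)$ are the sets $A\cap E$ with
  $A\in\cP^r_k(X\cap B^\circ)$.  So the induced partition of $C'$ depends
  only on $B^\circ$ and $\ell(C)$.  Either $L(B)$ is empty or it is
  $a(\alpha)\cup\{\alpha\}$ for some $\alpha$ in the countable set
  $\Gamma(C')$.  This leaves countably many possibilities for $B^\circ$.
\end{proof}

\begin{lemma}\label{lem:conv}
  Let $\cF\subseteq\cC$ be a filter base on which $\ell$ is unbounded.
  If some ultrafilter $\cU$ on the set $X$ contains a piece of each
  $C\in\cF$, then $\bigcap\cF\neq\varnothing$.
\end{lemma}

\begin{proof}
  There is a unique $t\in\NN$ that lies in $p(C)$ for all $C\in\cF$, and
  $H_{t\res n}\in\cU$ for all $n$.  Given $C\in\cF$ and $k,r\in\omega$,
  choose $C'\subseteq C$ in $\cF$ with $\ell(C')\geq k,r$.  Since $\cU$
  contains a piece of $C'$, it contains a member $A(C,k,r)$ of
  $\cP^r_k(C)$, which is unique.  Let $\cA$ be the family of all these
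  sets, and let $\Gamma=\bigcup\{\Gamma(A)\mid A\in\cA\}$.

  If $\gamma\in\Gamma(A(C,k,r))$ and $k'\geq k$, then
  $\gamma\in\Gamma(A(C,k',r))$, and so $y_\gamma\res k'$ is constant on
  $A(C,k',r+1)$.  Thus the coordinate $\gamma$ converges along $\cU$ to
  some $x_\gamma\in\NN$.  Moreover, for each $s\subseteq x_\gamma$ there is
  an $A\in\cA$ throughout which $y_\gamma\in[s]$.  Define $x\in\Pi_I$ by
  these values, with $p(x)=t$ and with $x_\gamma=*$ for
  $\gamma\notin\Gamma$.

  We claim that $x$ lies in every box $B$ that contains a set $A\in\cA$.
  A requirement of $B$ on $p$ holds at $x$ because $A$ meets each
  $H_{t\res n}$.  If $B$ requires $y_\gamma\in[s]$, then
  $\gamma\in\Gamma(A)$ and the limit $x_\gamma$ is in $[s]$.  If $B$
  requires $\gamma$ to be off, then $W_\gamma\notin\cU$ and so
  $\gamma\notin\Gamma$.  This proves the claim.

  Any two generators in $\Gamma$ are on at a common point of $X$, so $x$
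  satisfies (X1).  If $x_\alpha\in[s]$, then $y_\alpha\in[s]$ throughout
  some $A\in\cA$.  Hence $A\subseteq B^\alpha_s$, and $x\in B^\alpha_s$ by
  the claim.  Thus $x\in X$.  Since $\cF\subseteq\cA$, the claim also
  gives $x\in\bigcap\cF$.
\end{proof}

\noindent
For $C'\subseteq C$ in $\cC$, define a closed subset of $\NN$ by
\[
K(C',C)=\{t\mid\text{each }C'\cap H_{t\res n}
\text{ meets infinitely many pieces of }C\}.
\]
Call the pair $(C',C)$ \define{bad} if $K(C',C)$ has nonempty interior.
There are at most $2^{\aleph_0}$ bad pairs, so we may assign to them
infinite subsets of $\omega$ in such a way that the sets assigned to
different pairs have finite intersection.

We regard $X$ as a dense subspace of the Stone space of its algebra of
clopen sets.  Let $(C',C)$ be a bad pair, with assigned set $J$.  Choose
$v\in\omega^{<\omega}$ with $[v]\subseteq K(C',C)$, and choose points
\[
x_i\in C'\cap H_{v\cat i}\qquad(i\in J)
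\]
that lie in pairwise different pieces of $C$.  Choose a nonprincipal
ultrafilter $\cV$ on $J$, and let $y$ be the limit of
$\langle x_i\rangle$ along $\cV$ in the Stone space.  We call $y$ an
\define{end} with \define{stem} $v$.  Let $Y$ be the subspace of the
Stone space consisting of $X$ and the ends, one for each bad pair.

For the rest of this section, closures are taken in $Y$.  The sets
$\cl N$, for nonempty clopen $N\subseteq X$, form a clopen basis for $Y$.
The end $y$ just defined satisfies
\begin{equation}\label{eq:end}
  y\in\cl{C'}\qquad\text{and}\qquad y\notin\cl A\text{ for every piece $A$
    of $C$}.
\end{equation}
An end lies in $\cl{H_s}$ if and only if its stem extends $s$.  It follows
that the ends with stem $v$ form the closed set
$F_v=\cl{H_v}\setminus\bigcup_i\cl{H_{v\cat i}}$, which is disjoint from
$X$.  Thus $X=Y\setminus\bigcup_vF_v$ is a dense $G_\delta$ subset of $Y$.

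\begin{lemma}\label{lem:endnbhd}
  Let $y$ be an end, with $v$, $\cV$ and $x_i$ as above.  Let $J'\in\cV$,
  and for $i\in J'$ let $N_i\subseteq H_{v\cat i}$ be a clopen neighborhood
  of $x_i$ in $X$.  Then $\{y\}\cup\bigcup_{i\in J'}\cl{N_i}$ is clopen in
  $Y$.  In particular, $F_v$ is discrete.
\end{lemma}

\begin{proof}
  The set $N=\bigcup_{i\in J'}N_i$ is clopen in $X$, and $y\in\cl N$.  Let
  $y'\in\cl N$ be an end.  Its stem extends $v$.  If the stem extends some
  $v\cat i$, then $i\in J'$ and $y'\in\cl{N_i}$.  If the stem is $v$, then
  the set assigned to the pair defining $y'$ has infinite intersection with
  $J'$, so $y'=y$.  Thus the set in question is $\cl N$.
\end{proof}

\noindent
We now define a basis for $Y$.  For each $C\in\cC$, list its pieces as
$A_0,A_1,\ldots$; this list may be finite.  By Lemma~\ref{lem:ctbl}, we can
fix closed nowhere dense sets $K_0,K_1,\ldots\subseteq\NN$ that include
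$K(C,C_0)$ for every $C_0\supseteq C$ such that $(C,C_0)$ is not bad.  For
$m\in\omega$ and $t\in p(C)$, put
\[
E_j=\begin{cases}
  \{t\} & \text{if } j\leq m,\\
  \{t\}\cup K_0\cup\cdots\cup K_j & \text{if } j>m,
\end{cases}
\qquad
U=\bigcup_j\Bigl(\cl{A_j}\setminus\cl{p^{-1}(E_j)}\Bigr).
\]
We call $U$ a set of the \define{first kind} on $C$.  It is open in $Y$.
Since $p$ is open, each $p^{-1}(E_j)$ is nowhere dense in $X$, and hence
$\cl U=\cl C$.  Any $x\in C$ lies in $U$ if $m$ is large enough and
$t\neq p(x)$.  So the sets of the first kind include a neighborhood basis in
$Y$ at each point of $X$.

A set of the \define{second kind} with \define{center} $y$ is a set
\[
D=\{y\}\cup\bigcup_{i\in J'}U_i,
\]
where $y$ is an end with data $v$, $\cV$ and $x_i$, where $J'\in\cV$, and
where each $U_i$ is a set of the first kind with
$x_i\in U_i\subseteq\cl{H_{v\cat i}}$.  By Lemma~\ref{lem:endnbhd}, $D$ is
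open.  If $N\subseteq X$ is clopen and $y\in\cl N$, we can take
$J'=\{i\mid x_i\in N\}$ and $U_i\subseteq\cl N$ to obtain
$D\subseteq\cl N$.  Thus the sets of the two kinds form a basis $\cB$ for
$Y$.

\begin{lemma}\label{lem:first}
  Every regular filter base consisting of sets of the first kind has
  nonempty intersection.
\end{lemma}

\begin{proof}
  Suppose first that $U$ and $U'$ are of the first kind on $C$ and $C'$, and
  that $\cl{U'}\subseteq U$.  Then $\cl{C'}\subseteq U$, and so
  $C'\subseteq C$.  We also have the following.
  \begin{enumerate}
  \item $\ell(C')>\ell(C)$, because the point $t$ used to define $U$ is not
    in $p(C')$.
  \item The pair $(C',C)$ is not bad, because by~\eqref{eq:end} its end
    would lie in $\cl{C'}\setminus U$.
  \item If $(C,C_0)$ is not bad and $t'\in K(C,C_0)$, then
    $C'\cap p^{-1}(t')$ meets only finitely many pieces of $C$.  Indeed,
    $t'\in E_j$ for all sufficiently large $j$.
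  \end{enumerate}

  Now let $\cG$ be a regular filter base of sets of the first kind, and let
  $\cF=\{X\cap\cl U\mid U\in\cG\}\subseteq\cC$.  This is a filter base, and
  $\ell$ is unbounded on it by (1).  Let $t^*\in\NN$ lie in $p(C)$ for all
  $C\in\cF$.  The sets $C\cap p^{-1}(t^*)$ for $C\in\cF$ are nonempty and
  form a filter base.  Let $\cU$ be an ultrafilter on $X$ containing them.

  Given $U_0\in\cG$, choose $U_1,U_2\in\cG$ with $\cl{U_1}\subseteq U_0$ and
  $\cl{U_2}\subseteq U_1$, and let $C_i=X\cap\cl{U_i}$.  If
  $t^*\notin K(C_1,C_0)$, then $C_1\cap p^{-1}(t^*)$ meets only finitely many
  pieces of $C_0$.  If $t^*\in K(C_1,C_0)$, then by (2) and (3) the set
  $C_2\cap p^{-1}(t^*)$ meets only finitely many pieces of $C_1$, and hence
  only finitely many pieces of $C_0$.  In both cases $\cU$ contains a piece
  of $C_0$.

  By Lemma~\ref{lem:conv}, there is a point in $\bigcap\cF$.  It lies in
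  $\cl U$ for every $U\in\cG$, and therefore in $\bigcap\cG$ because $\cG$
  is regular.
\end{proof}

\begin{proof}[{\upshape\bfseries Proof of Theorem~\ref{main}}]
  In view of Corollary~\ref{cor:nwd} and Lemma~\ref{lem:endnbhd}, it remains
  to show that $\cB$ is subcompact.  Suppose that $\cF\subseteq\cB$ is a
  regular filter base with empty intersection.  Let $\cG$ be the family of
  sets of the first kind that contain a member of $\cF$.

  We claim that each $D\in\cF$ contains a member of $\cG$.  This is clear if
  $D$ is of the first kind.  Otherwise, write
  $D=\{y\}\cup\bigcup_{i\in J'}U_i$, and let $v$ be the stem of $y$.  Choose
  $D'\in\cF$ with $D'\subseteq D$ and $y\notin D'$.  If $D'$ is of the first
  kind, we are done.  If not, its center lies in some $U_i$, so the stem of
  that center extends $v\cat i$.  Therefore
  $D'\subseteq D\cap\cl{H_{v\cat i}}=U_i$, and $U_i\in\cG$.  This proves the
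  claim.

  Given $U,U'\in\cG$, there is a $D\in\cF$ with $\cl D\subseteq U\cap U'$,
  and $D$ contains a member of $\cG$.  So $\cG$ is a regular filter base.  By
  the claim, $\bigcap\cG\subseteq\bigcap\cF=\varnothing$, which contradicts
  Lemma~\ref{lem:first}.
\end{proof}

\noindent
Although $Y$ is zero-dimensional, the basis $\cB$ does not consist of clopen
sets.  This is unavoidable.

\begin{corollary}
  Every basis for $Y$ contains a sequence whose closures decrease and have
  empty intersection.  In particular, $Y$ is a zero-dimensional subcompact
  space with no subcompact basis of clopen sets.
\end{corollary}

\begin{proof}
  Write $X=\bigcap_rG_r$ with each $G_r$ open in $Y$.  The traces on $X$ of
  the basic sets whose closures lie in $G_r$ form a $\pi$-base $\cU_r$ for
  $X$.  Apply Theorem~\ref{thm:notpc} with $O=X$ to obtain sets
  $U_r=B_r\cap X$, where $B_r$ is basic and $\cl{B_r}\subseteq G_r$.  The sets
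  $\cl{B_r}=\cl{U_r}$ decrease.  A point common to all of them would lie in
  $X$, and hence in $X\cap\cl{U_{r+1}}\subseteq U_r$ for every $r$.
\end{proof}

\section{Semi-topogenous orders and products}\label{s7}

\noindent
In this section, we give two more applications of Lemma~\ref{lem:conv}.  The
first locates $X$ among the poset spaces.

We recall the definitions from~\cite[Section~7]{MS}, where the basic notion is
taken from Cs\'asz\'ar~\cite{Cs}.  A relation $\sqsubset$ on the subsets of a
space $S$ is a \define{semi-topogenous order} if
$\varnothing\sqsubset\varnothing$ and $S\sqsubset S$, if $u\sqsubset w$ implies
$u\subseteq w$, and if $u'\subseteq u\sqsubset w\subseteq w'$ implies
$u'\sqsubset w'$.  It \define{generates} the topology if the interior of each
$w$ is $\bigcup\{u\mid u\sqsubset w\}$.  A filter of sets \define{meets}
$\sqsubset$ if for each of its members $w$ it has a member $u\sqsubset w$.  The
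space is \define{complete} for $\sqsubset$ if all such filters have nonempty
intersection.

Mummert and Stephan proved that a $T_1$ space that is complete for a
semi-topogenous order generating its topology is homeomorphic to an MF space.
They also observed that player~II then has a stationary winning strategy in the
strong Choquet game.  The example in~\cite{FY15} fails to be subcompact because
it has no stationary strategy.  The next theorem shows that this is not the only
obstruction, even when a complete semi-topogenous order is present.

\begin{theorem}
  The space $X$ is complete for a semi-topogenous order generating its topology.
  Thus there is a zero-dimensional MF space on which player~II has a stationary
  winning strategy in the strong Choquet game, but which is neither subcompact
  nor pseudocomplete.
\end{theorem}

\begin{proof}
  Put $u\sqsubset w$ if $u=\varnothing$, if $w=X$, or if there are $C\in\cC$, a
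  piece $A$ of $C$, and a sequence $s$ with $|s|>\ell(C)$ such that
  $u\subseteq A\cap H_s$ and $C\subseteq w$.  This is a semi-topogenous order,
  and it generates the topology because $\cC$ is a basis.

  Let $\cG\neq\{X\}$ be a filter that meets $\sqsubset$, and let $\cF$ be the
  set of $C\in\cC$ that have a piece in $\cG$.  Each $w\in\cG$ other than $X$
  contains some $C\in\cF$ for which there is an $s$ with $|s|>\ell(C)$ and
  $H_s\in\cG$.  So $\cF$ is a base for $\cG$.  Applying the same observation to
  $w=H_s$ and repeating, we see that $\ell$ is unbounded on $\cF$.
  Lemma~\ref{lem:conv}, applied to any ultrafilter extending $\cG$, gives
  $\bigcap\cG\neq\varnothing$.
\end{proof}

\noindent
The second application shows that a compact metrizable factor can restore
subcompactness.

\begin{theorem}
  If $S$ is a separable subcompact space without isolated points, then
  $X\times S$ is subcompact.  In particular, the products of $X$ with the Cantor
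  set and with the real line are subcompact.
\end{theorem}

\begin{proof}
  Fix a subcompact basis for $S$.  Let $G$ be a member of it, let
  $\{q_n\mid n\in\omega\}$ be any countable dense subset of $S$, let $C\in\cC$
  have pieces $A_0,A_1,\ldots$, and let $t\in p(C)$.  Put
  \[
  U=\bigcup_j\bigl(A_j\setminus p^{-1}(t)\bigr)\times
  \bigl(G\setminus\{q_0,\ldots,q_j\}\bigr).
  \]
  This set is open and dense in $C\times G$.  Any given point of $C\times G$
  lies in $U$ for a suitable choice of $t$ and of the dense set, so these sets
  form a basis for $X\times S$.

  Suppose that $U'$ is formed in the same way from $C'$ and $G'$, and that
  $\cl{U'}\subseteq U$.  Then $C'\times\cl{G'}\subseteq U$.  Hence
  $\cl{G'}\subseteq G$, $C'\subseteq C$ and $\ell(C')>\ell(C)$.  Some $q_n$ lies
  in $G'$, and so $C'$ meets only pieces $A_j$ with $j<n$.

  Now consider a regular filter base of such sets $U$.  The corresponding sets
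  $G$ form a regular filter base, so they have a common point $b$.  The
  corresponding sets $C$ form a filter base on which $\ell$ is unbounded, and any
  ultrafilter extending it contains a piece of each of them.  By
  Lemma~\ref{lem:conv}, they have a common point $x$.  Then $(x,b)$ lies in every
  $\cl U$, and therefore in every $U$.
\end{proof}

\noindent
Our construction removes uncountably many points from $Y$, and it depends on
basic open sets that are not closed.  We do not know whether either feature can
be avoided in a different example.

\begin{question}
  Let $S$ be a dense $G_\delta$ subspace of a subcompact space $T$.  Must $S$ be
  subcompact if $T\setminus S$ is countable?  Must it be subcompact if $T$ has a
  subcompact basis of clopen sets?
\end{question}

\end{document}
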